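\documentclass[fleqn,letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xspace}
\usepackage{tcolorbox}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mcsp}{\textsc{Monotone-CSP}\xspace}
\newcommand{\D}[1]{\mathtt{D}_{#1}}
\newcommand{\con}{\mathrm{con}}
\newcommand{\cP}{\mathcal{P}}

\title{Going Around Twin-width: A Branching Algorithm\\ for Monotone CSPs with Few Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An instance of $\mcsp(\Gamma)$ has $k$ variables over a large ordered domain, and its constraints apply relations from a fixed language $\Gamma$ to monotone functions of the variables. Jonsson, Lagerkvist, de Vlas and Wahlstr\"om classified the parameterized complexity of this problem for binary $\Gamma$. Apart from the polynomial cases preserved by $\min$ or $\max$, it is FPT if $\Gamma$ has the \emph{connector property} and W[1]-hard otherwise. Their algorithm depends on the theory of twin-width for ordered structures. We give a short proof from first principles, in which a pigeonhole argument and a branching algorithm replace twin-width, the Marcus--Tardos theorem and dynamic programming. With one more lemma, the same algorithm handles relations of every arity. This confirms the conjecture of Jonsson et al.\ that the dichotomy extends to all finite languages.
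\end{abstract}

\section{Introduction}

This paper concerns constraint satisfaction problems (CSPs) in which the domain is large and ordered and the parameter is the number of variables. Section~\ref{sec:background} recalls what is known, Section~\ref{sec:summary} describes our proof, and Section~\ref{sec:related} traces the origins of its ingredients.

\subsection{Background}\label{sec:background}

A minimum $st$-cut of size $k$ is specified by choosing one position on each of $k$ flow paths. For this reason, CSPs with few variables over ordered domains arise inside FPT algorithms for cut problems, such as \textsc{Directed Multicut} with three requests~\cite{Hatzel} and \textsc{Boolean MinCSP}~\cite{KKPW}. Jonsson, Lagerkvist, de Vlas and Wahlstr\"om~\cite{JLVW} introduced $\mcsp(\Gamma)$ as a common setting for such steps. They also found the condition that governs its complexity, a partial polymorphism called the \emph{connector}. Their main result is the following dichotomy; all terms are defined in Section~\ref{sec:prelims}.

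\begin{theorem}[Jonsson et al.~\cite{JLVW}]\label{thm:main}
Let $\Gamma$ be a binary constraint language. If $\Gamma$ has the connector property, then $\mcsp(\Gamma)$ is in FPT. If it does not, then $\mcsp(\Gamma)$ is in P when $\Gamma$ is preserved by $\min$ or by $\max$, and is W[1]-hard otherwise.\footnote{In~\cite{JLVW}, the exception for $\min$ and $\max$ appears in the introduction and in the proof, though not in the final statement of Section~6.3. It is needed: $\{0,1,2\}^2\setminus\{21\}$ is preserved by $\min$ and lacks the connector property.}
\end{theorem}

The difficult part is the algorithm. The proof in~\cite{JLVW}, which is the only one we know of, has three stages. It first bounds the grid-rank of the relation between any two variables. It then applies the approximation algorithm for twin-width of ordered structures by Bonnet et al.~\cite{TwwIV}, which itself builds on the Marcus--Tardos theorem~\cite{MT}, to obtain a contraction sequence. Finally, it runs a dynamic program along this sequence. Twin-width is a parameter of binary structures, so higher arities were left as a conjecture.

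\subsection{Summary of Results}\label{sec:summary}

We prove Theorem~\ref{thm:main} using no outside result except the W[1]-hardness of \textsc{Clique}. The algorithm uses polynomial space, and its idea is as follows.

Cut the domain of every variable into intervals. If the relation between $x$ and $y$ is a Cartesian product on a pair of intervals, then in the branch where $x$ and $y$ lie in these intervals we may replace it by unary constraints. This can happen at most $k^2$ times in succession. Call the other pairs of intervals \emph{mixed}. Twin-width theory provides partitions in which \emph{every} interval is mixed with few others, and this is where the Marcus--Tardos theorem enters.

Our observation is that a bound in one direction is enough. We root a spanning tree of the constraint graph and ask only that each interval of a variable is mixed with few intervals of its \emph{parent}. The child may have many more intervals than the parent, and then the pigeonhole principle already gives such a partition. We branch on the interval that contains the root variable. Each value survives in a number of these branches that depends only on $k$ and $\Gamma$, whereas the domain of the root shrinks by a factor that we are free to choose. A large enough factor gives an FPT running time.

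Very little of this depends on the relations being binary, and we obtain the conjectured classification as a by-product.

\begin{theorem}\label{thm:general}
Theorem~\ref{thm:main} holds for every finite constraint language, of any arity.
\end{theorem}

In particular, $\mcsp(\{001,010,100\})$, a test case left open in~\cite{JLVW}, is in FPT. The proof of Theorem~\ref{thm:general} uses a classical Ramsey theorem of Fishburn and Graham~\cite{FG}. It plays no part in the proof of Theorem~\ref{thm:main}.

\subsection{Related Work}\label{sec:related}

Lemmas~\ref{lem:rectangle} and~\ref{lem:grid} are streamlined forms of the biclique and grid-rank lemmas of~\cite{JLVW}. The hardness proof is also theirs, written out without their Galois connection, and its reduction goes back to Marx and Razgon~\cite{MR}. The cases $\min$ and $\max$ are essentially due to Jeavons and Cooper~\cite{JC}. We reprove all of these. What is new in the binary case is the one-sided partition and the branching built on it.

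Designing algorithms around partitions with few non-trivial cells originates with Guillemot and Marx~\cite{GM}, and we borrow the word ``mixed'', with a different meaning, from Bonnet et al.~\cite{TwwI}. The pigeonhole count in Lemma~\ref{lem:partition} is the one that Marcus and Tardos~\cite{MT} apply to wide blocks, but we need neither their recursion nor their linear bound. The idea of combining the Fishburn--Graham theorem with the connector comes from the study of projected grid-rank in~\cite[Section~7]{JLVW}. Recently, Dreier, M\"ahlmann and Toru\'nczyk~\cite{DMT} proved that first-order model checking is FPT on all monadically dependent classes of binary structures. This goes far beyond bounded twin-width, but it requires correspondingly heavier tools.

\paragraph{Roadmap.}
Section~\ref{sec:prelims} contains the definitions. Section~\ref{sec:without} treats languages without the connector property, and Section~\ref{sec:binary} gives the algorithm and completes the proof of Theorem~\ref{thm:main}. We turn to higher arities in Section~\ref{sec:nonbinary} and to open questions in Section~\ref{sec:discussion}.

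\section{Preliminaries}\label{sec:prelims}

We write $[k]=\{1,\dots,k\}$ and $\D{n}=\{0,\dots,n-1\}$. For a statement $E$, the bracket $[E]$ is $1$ if $E$ holds and $0$ otherwise. For intervals $I$ and $J$, we write $I<J$ if all elements of $I$ are smaller than all elements of $J$. A tuple $b$ lies \emph{between} tuples $a$ and $c$ if $\min(a_i,c_i)\le b_i\le\max(a_i,c_i)$ in every coordinate $i$. See~\cite{DF} for the basics of parameterized complexity.

\subsection{Problem Statement}

A \emph{constraint language} $\Gamma$ is a finite set of relations, each over a finite domain of its own of the form $\D{d'}$. Throughout, $d$ is an upper bound on these domain sizes and $r\ge 2$ is an upper bound on the arities. The language is \emph{binary} if all arities are at most~$2$. A map $m$ is \emph{monotone} if $a\le b$ implies $m(a)\le m(b)$, and \emph{anti-monotone} if $a\le b$ implies $m(a)\ge m(b)$.

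\begin{tcolorbox}[colback=white,title={$\mcsp(\Gamma)$}]
\textbf{Instance:} An integer $n$ in unary, a set $V$ of variables, and a set of constraints $S(m_1(v_1),\dots,m_\ell(v_\ell))$, where $S\in\Gamma$, $v_i\in V$, and each $m_i$ is a monotone map from $\D{n}$ to the domain of $S$.

\textbf{Parameter:} $k=|V|$.

\textbf{Question:} Does some assignment $V\to\D{n}$ satisfy all constraints?
\end{tcolorbox}

\subsection{The Connector Property}

An operation \emph{preserves} $\Gamma$ if applying it coordinatewise to tuples of any $S\in\Gamma$ gives a tuple of $S$ whenever the result is defined.

\begin{definition}[\cite{JLVW}]
The \emph{connector} is the partial operation given by $\con(a,a,b,c,c)=a$ and $\con(a,c,b,a,c)=b$ for all numbers $a,b,c$ with $b$ between $a$ and $c$. A language has the \emph{connector property} if the connector preserves it.
\end{definition}

By grouping the coordinates according to which of the two identities applies, we get the following equivalent formulation. Partition the coordinates of any $S\in\Gamma$ into two (possibly empty) sets, and write tuples as pairs accordingly. Then, for all $\alpha$ between $\alpha_0$ and $\alpha_1$ and all $\beta$ between $\beta_0$ and $\beta_1$,
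\begin{equation}\label{eq:con}
\{\alpha_0,\alpha_1\}\times\{\beta_0,\beta_1\}\subseteq S \ \text{ and }\ (\alpha,\beta)\in S
\quad\Longrightarrow\quad (\alpha_0,\beta)\in S.
\end{equation}
By symmetry, $(\alpha_1,\beta)$, $(\alpha,\beta_0)$ and $(\alpha,\beta_1)$ then belong to $S$ as well. We need a single consequence: inside a rectangle whose corners are in $S$, the relation $S$ is a product.

\begin{lemma}\label{lem:rectangle}
Let $\Gamma$ have the connector property, let $S\in\Gamma$, and let $\{\alpha_0,\alpha_1\}\times\{\beta_0,\beta_1\}\subseteq S$. If $(\alpha,\beta),(\alpha',\beta')\in S$, with $\alpha,\alpha'$ between $\alpha_0$ and $\alpha_1$ and $\beta,\beta'$ between $\beta_0$ and $\beta_1$, then $(\alpha,\beta')\in S$.
\end{lemma}
\begin{proof}
By~\eqref{eq:con} we have $\{\alpha,\alpha'\}\times\{\beta_0,\beta_1\}\subseteq S$. Apply~\eqref{eq:con} to this rectangle and the tuple $(\alpha',\beta')$.
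\end{proof}

\section{Languages without the Connector Property}\label{sec:without}

The two lemmas of this section hold for all arities. We begin with the polynomial cases.

\begin{lemma}\label{lem:min}
If $\min$ or $\max$ preserves $\Gamma$, then $\mcsp(\Gamma)$ is in P.
\end{lemma}
\begin{proof}
By symmetry it suffices to consider $\min$. Monotone maps commute with $\min$, so the assignments satisfying any one constraint are closed under $\min$. We maintain a pointwise lower bound $\varphi$ on all solutions, initially zero. While $\varphi$ violates some constraint, list the assignments to the variables of that constraint that satisfy it and are at least $\varphi$. Reject if there are none, and otherwise raise $\varphi$ to their minimum on these variables. Each round increases $\varphi$, so there are at most $kn$ rounds.
\end{proof}

\begin{lemma}\label{lem:hard}
If $\Gamma$ lacks the connector property and is preserved by neither $\min$ nor $\max$, then $\mcsp(\Gamma)$ is W[1]-hard.
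\end{lemma}
\begin{proof}
We build three gadgets, using the fact that monotone maps compose.

\emph{Disequality.} Take $S\in\Gamma$ and $a,b\in S$ with $\min(a,b)\notin S$. Let $u,v$ be Boolean. Form a constraint on $S$ whose $i$th argument is the map $0\mapsto\min(a_i,b_i)$, $1\mapsto\max(a_i,b_i)$, applied to $u$ if $a_i\le b_i$ and to $v$ otherwise. It accepts $01$ and $10$ and rejects $00$. In the same way, the failure of $\max$ gives a constraint that accepts $01$ and $10$ and rejects $11$. Together they express $u\ne v$.

\emph{Reversal.} Give every variable $x$ a companion $\bar x$, and impose $[x\ge a]\ne[\bar x\ge n-a]$ for $1\le a<n$. This says that $\bar x=n-1-x$. An anti-monotone function of $x$ is a monotone function of $\bar x$, so from now on we may use both kinds of maps.

\emph{Coordination.} Take a counterexample to~\eqref{eq:con}. For $i,j\in\{0,1,2\}$, let $Q(i,j)$ state that entry $i$ of $(\alpha_0,\alpha,\alpha_1)$ and entry $j$ of $(\beta_0,\beta,\beta_1)$, counted from zero, form a tuple of $S$. Each argument of $S$ is here a monotone or anti-monotone function of $i$ or of $j$. The relation $Q$ contains $R_3=\{00,02,11,20,22\}$ and does not contain $01$. Hence $Q(i,j)\wedge Q(2-i,j)\wedge Q(j,i)\wedge Q(2-j,i)$ defines $R_3$. Substituting $i=[x\ge a]+[x>a]$ and $j=[y\ge b]+[y>b]$ gives the constraint $x=a\Leftrightarrow y=b$.

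Now let $(G,k)$ be an instance of \textsc{Clique} with $k\ge2$ and $E(G)\neq\emptyset$. Order $V(G)$, and let the domain be the lexicographically sorted list of pairs $(u,v)$ with $uv\in E(G)$. Introduce a variable $x_{ij}$ for all distinct $i,j\in[k]$, and impose $x_{ij}=(u,v)\Leftrightarrow x_{ji}=(v,u)$ for every pair in the list. The first entry $\pi(x)$ of a pair $x$ is monotone in $x$. We can therefore impose $[\pi(x_{ij})\ge w]\ne[\pi(x_{ij'})<w]$ for all $w\in V(G)$ and all $i,j,j'$, which says that $\pi(x_{ij})$ depends only on $i$. The solutions are exactly the assignments $x_{ij}=(u_i,u_j)$ for which $u_1,\dots,u_k$ is a clique. Including companions, there are $2k(k-1)$ variables.
\end{proof}

\section{An FPT Algorithm for Binary Languages}\label{sec:binary}

Our goal in this section is the following theorem.

\begin{theorem}\label{thm:fpt}
If $\Gamma$ is binary and has the connector property, then $\mcsp(\Gamma)$ is in FPT.
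\end{theorem}

Fix such a language and an instance, and let $q=2d+1$. For distinct variables $x$ and $y$, let $R_{xy}\subseteq\D{n}^2$ be the conjunction of the constraints that involve both of them. Transposing a relation does not affect the connector property, so we may write each of these constraints as $S(f(x),g(y))$.

\subsection{Mixed Intervals}

Fix $x$ and $y$. We say that an interval $I$ of values for $x$ is \emph{mixed} with an interval $J$ of values for $y$ if the \emph{cell} $R_{xy}\cap(I\times J)$ is not of the form $A\times B$. This can be tested in polynomial time. Note that $I$ and $J$ are not mixed if one of them is a singleton or if the cell is empty.

\begin{lemma}\label{lem:grid}
There are no intervals $I_1<\dots<I_q$ and $J_1<\dots<J_q$ such that every $I_i$ is mixed with every $J_j$.
\end{lemma}
\begin{proof}
Suppose that there are. Then all $q^2$ cells are non-empty. Take $(a,b)$ and $(a',b')$ in the central cell $R_{xy}\cap(I_{d+1}\times J_{d+1})$, and consider a constraint $S(f(x),g(y))$. The map $f$ increases at most $d-1$ times. Hence it is constant on one of $I_1,\dots,I_d$, say with value $\alpha_0$, and on one of $I_{d+2},\dots,I_q$, say with value $\alpha_1$. Choose $\beta_0$ and $\beta_1$ for $g$ in the same way. The four corresponding cells are non-empty, so $\{\alpha_0,\alpha_1\}\times\{\beta_0,\beta_1\}\subseteq S$. By monotonicity, Lemma~\ref{lem:rectangle} applies and gives $(f(a),g(b'))\in S$. As this holds for every constraint, $(a,b')\in R_{xy}$. Thus the central cell is the product of its two projections, a contradiction.
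\end{proof}

We can now construct the one-sided partitions.

\begin{lemma}\label{lem:partition}
Given a partition $\cP_y$ of $\D{n}$ into $s$ intervals, one can compute in polynomial time a partition $\cP_x$ of $\D{n}$ into at most $2qs^q$ intervals, each mixed with fewer than $q$ parts of $\cP_y$.
\end{lemma}
\begin{proof}
Call an interval \emph{wide} if it is mixed with at least $q$ parts of $\cP_y$. Scan $\D{n}$ from left to right. If the remaining suffix is not wide, output it and stop. Otherwise take its shortest wide prefix $[a,b]$, output $[a,b-1]$ and $\{b\}$, and continue from $b+1$. No output interval is wide.

The wide prefixes that we took are pairwise disjoint. Assign to each of them a set of $q$ parts of $\cP_y$ with which it is mixed. There are at most $s^q$ such sets, and by Lemma~\ref{lem:grid} each is assigned to at most $q-1$ prefixes. Hence we output at most $2(q-1)s^q+1$ intervals.
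\end{proof}

\subsection{The Branching Algorithm}\label{sec:algorithm}

A \emph{subproblem} $(H,L)$ consists of a graph $H$ on some of the variables and a list $L_x\subseteq\D{n}$ for each vertex $x$. It asks for values $\varphi(x)\in L_x$ such that $(\varphi(x),\varphi(y))\in R_{xy}$ for every edge $xy$ of $H$. The input is the subproblem where $H$ is complete and the lists are given by the one-variable constraints. Below, $k$ always denotes the number of variables of the input, and
\[
  t=(2q^k)^k.
\]

A subproblem with an empty list is rejected at once and does not become a node of the recursion tree. Otherwise, if $H$ has one vertex we accept, and if $H$ is disconnected we solve its components separately. In the remaining case we choose a spanning tree $T$ of $H$ with a root $z$ and take three steps.

\begin{enumerate}
\item \emph{Partition.} Cut out every $\lceil |L_z|/t\rceil$th element of $L_z$ as a singleton. This splits $\D{n}$ into a set $\cP_z$ of at most $2t+1$ intervals, each of which is a singleton or contains at most $|L_z|/t$ elements of $L_z$. Going down $T$, obtain $\cP_x$ for each vertex $x$ with parent $y$ by applying Lemma~\ref{lem:partition} to $\cP_y$. All these partitions have at most $N$ parts, where $N$ is obtained from $2t+1$ by $k$ iterations of $s\mapsto 2qs^q$.

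\item \emph{Label.} Each part $K\in\cP_z$ has itself as its only label. For a vertex $x$ with parent $y$, each part of $\cP_x$ inherits all labels of the parts of $\cP_y$ with which it is mixed. Thus every part has at most $q^k$ labels.

\item \emph{Branch.} Accept if and only if one of the following subproblems has a solution.
\begin{itemize}
\item \emph{Deletion branches.} For each edge $xy$ of $T$ and each non-mixed pair $I\in\cP_x$, $J\in\cP_y$, write $R_{xy}\cap(I\times J)=A\times B$. Delete $xy$ from $H$, and intersect $L_x$ with $A$ and $L_y$ with $B$.
\item \emph{Shrinking branches.} For each non-singleton $K\in\cP_z$, keep $H$, and replace every list $L_x$ by the set $L_x^K$ of its elements that lie in a part of $\cP_x$ with label $K$.
\end{itemize}
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:fpt}]
A solution of any branch is a solution of $(H,L)$. Conversely, let $\varphi$ solve $(H,L)$, and let $I_x\in\cP_x$ be the part containing $\varphi(x)$. If $I_x$ and $I_y$ are not mixed for some edge $xy$ of $T$, then $\varphi$ solves the corresponding deletion branch. Otherwise $K=I_z$ is not a singleton, since $z$ has a child, and the label $K$ is passed down to every $I_x$. Then $\varphi$ solves the shrinking branch for $K$. Hence the algorithm is correct.

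For the running time, note that a node has at most $M=kN^2$ deletion branches. Define
\[
  \mu(H,L)=(2M)^{|E(H)|}\cdot\Bigl(\sum_{x\in V(H)}|L_x|\Bigr)\cdot\Bigl(\prod_{x\in V(H)}|L_x|\Bigr)^{1/k}.
\]
Lists are non-empty, so $\mu\ge1$, and none of the three factors increases from a node to a child. We claim that the measures of the children of a node add up to at most its own measure $\mu$.
\begin{itemize}
\item When we pass to components, the middle factor is divided among the children.
\item Each deletion branch has measure at most $\mu/(2M)$, for a total of at most $\mu/2$.
\item Every part has at most $q^k$ labels, so $\sum_K|L_x^K|\le q^k|L_x|$ for each $x$. Moreover, $|L_z^K|\le|L_z|/t$ in every shrinking branch. These branches therefore have total measure at most $q^k\,t^{-1/k}\mu=\mu/2$.
\end{itemize}
This proves the claim. Consequently, the number of leaves is at most the initial measure, which is at most $(2M)^{k^2}kn^2$. The depth is at most $k^2+kn$, since $|E(H)|+\sum_x|L_x|$ decreases in every step. Each node takes polynomial time, and $M$ depends only on $k$ and $\Gamma$.
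\end{proof}

Theorem~\ref{thm:main} now follows from Theorem~\ref{thm:fpt} and Lemmas~\ref{lem:min} and~\ref{lem:hard}.

\section{Languages of Higher Arity}\label{sec:nonbinary}

Let $\Gamma$ now be any language with the connector property. To run the same algorithm, we need a notion of mixed intervals for which Lemma~\ref{lem:grid} remains true.

Call an array $(a_{ij})$ \emph{row-sorted} if either $a_{ij}\le a_{i'j'}$ whenever $i<i'$, or $a_{ij}\ge a_{i'j'}$ whenever $i<i'$. Define \emph{column-sorted} analogously. Both properties pass to subarrays. The following is a weak form of the two-dimensional theorem of Fishburn and Graham. (They assume distinct entries, which we can arrange by breaking ties arbitrarily.)

\begin{theorem}[\cite{FG}]\label{thm:FG}
For every $m$ there is an $m'$ such that every $m'\times m'$ array of real numbers has an $m\times m$ subarray that is row-sorted or column-sorted.
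\end{theorem}

Let $c=rd$. In this section, $q$ denotes a constant so large that $r$ successive applications of Theorem~\ref{thm:FG} to a $q\times q$ array leave $2c+1$ rows and columns.

\subsection{Mixed Intervals Revisited}

A relation $R\subseteq\D{n}^W$ is \emph{definable} if it is a conjunction of constraints on the variables $W$. Fix such a relation with $2\le|W|\le r$, and fix distinct $x,y\in W$. A \emph{box} is a product of intervals, one for each variable in $W$. A box $B$ \emph{splits} $R$ if $W$ has a partition into non-empty sets $W_1,W_2$ such that $R\cap B$ is the product of a relation on $W_1$ and a relation on $W_2$.

Given intervals $I$ and $J$, start with $X=\{p\in R\mid p[x]\in I,\ p[y]\in J\}$. As long as $X$ is non-empty and some splitting box contains at least a $q^{-6}$ fraction of $X$, take the first such box in a fixed order and remove its tuples from $X$. Since $|X|\le n^r$ at the start, there are at most $\lambda=\lceil rq^6(1+\ln n)\rceil$ rounds. Since there are at most $n^{2r}$ boxes, the procedure takes polynomial time.

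We say that $I$ and $J$ are \emph{mixed} if the final set $X$ is non-empty. If they are not mixed, we have covered the initial set by at most $\lambda$ splitting boxes. If $I$ or $J$ is a singleton, then the box with sides $I$, $J$ and otherwise $\D{n}$ splits $R$ and contains $X$, so $I$ and $J$ are not mixed.

\begin{lemma}\label{lem:grid2}
With these definitions, there are no intervals $I_1<\dots<I_q$ and $J_1<\dots<J_q$ such that every $I_i$ is mixed with every $J_j$.
\end{lemma}
\begin{proof}
Suppose that there are, and let $X_{ij}$ be the final set for $I_i$ and $J_j$. Every splitting box contains less than a $q^{-6}$ fraction of $X_{ij}$. Choose tuples $p_{ij}\in X_{ij}$ independently and uniformly at random. Let the \emph{span} of two tuples be the box of all tuples between them. Given three distinct positions $(i,j)$, the probability that the span of the first two tuples splits $R$ and contains the third is less than $q^{-6}$. There are fewer than $q^6$ triples of positions, so we can fix a choice where this never happens.

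Apply Theorem~\ref{thm:FG} to the array $(p_{ij}[v])$ for each $v\in W$ in turn, and renumber the remaining rows and columns by $[2c+1]$. Now $W$ can be partitioned into a set $W_1$ of row-sorted variables and a set $W_2$ of column-sorted variables, with $x\in W_1$ and $y\in W_2$. The span $B$ of $p_{c,c}$ and $p_{c+2,c+2}$ contains $p_{c+1,c+1}$. We reach a contradiction by showing that $B$ splits $R$.

Consider a constraint in the definition of $R$, with base relation $S$. For a tuple $p$, let $\alpha(p)$ list the values of those arguments $m(v)$ of the constraint for which $v\in W_1$, and let $\beta(p)$ list the others. For $v\in W_1$, the array $(m(p_{ij}[v]))$ is row-sorted and takes at most $d$ values, so at most $d-1$ of its rows are non-constant. As $r(d-1)<c$, there are rows $i_0\le c$ and $i_1\ge c+2$ along which $\alpha$ is constant, say with values $\alpha_0$ and $\alpha_1$. Likewise, there are columns $j_0\le c$ and $j_1\ge c+2$ along which $\beta$ is constant, with values $\beta_0$ and $\beta_1$. The tuples at the four crossings show that $\{\alpha_0,\alpha_1\}\times\{\beta_0,\beta_1\}\subseteq S$.

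For every $p\in B$, sortedness places $\alpha(p)$ between $\alpha(p_{i_0,c})=\alpha_0$ and $\alpha(p_{i_1,c+2})=\alpha_1$, and similarly it places $\beta(p)$ between $\beta_0$ and $\beta_1$. Let $p,p'\in R\cap B$. By Lemma~\ref{lem:rectangle}, the tuple that agrees with $p$ on $W_1$ and with $p'$ on $W_2$ satisfies the constraint. This holds for every constraint of $R$, so $R\cap B$ is a product.
\end{proof}

The proof of Lemma~\ref{lem:partition} used only Lemma~\ref{lem:grid} and the fact that singletons are never mixed. It therefore remains valid in the present setting.

\subsection{Proof of Theorem~\ref{thm:general}}

By Lemmas~\ref{lem:min} and~\ref{lem:hard}, only the algorithm is missing. A subproblem now consists of a set of variables, their lists, and a collection of definable relations, each on between $2$ and $r$ of these variables. Let $H$ be the multigraph with one edge $xy$ for each relation $R$ of the collection and each pair of variables $x,y$ of $R$. Along this edge, ``mixed'' refers to $R$, $x$ and $y$. Initially we group the constraints by their sets of variables, so $H$ has at most $h=r^2k^r$ edges.

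We run the algorithm of Section~\ref{sec:algorithm}, changing only the deletion branches. Take an edge $xy$ of $T$, belonging to a relation $R$, and a non-mixed pair $I\in\cP_x$, $J\in\cP_y$. We make one branch for each of the at most $\lambda$ splitting boxes $B$ found for this pair. In that branch, intersect the lists with the sides of $B$, and pick $p\in R\cap B$. Replace $R$ by the two relations obtained from it by fixing the variables of $W_1$, respectively $W_2$, to their values in $p$. A resulting relation on one variable is absorbed into its list.

The two new relations are definable, because constant maps are monotone. Inside $B$ their conjunction is equivalent to $R$, because $R\cap B$ is a product containing $p$. Every solution with $\varphi(x)\in I$ and $\varphi(y)\in J$ survives in one of these branches, and in each of them $H$ loses at least one edge. The proof of Theorem~\ref{thm:fpt} thus applies with $M=kN^2\lambda$. The recursion tree has depth at most $h+kn$ and at most $(2M)^hkn^2$ leaves. Finally, $(1+\ln n)^h\le h!\,e^{1+\ln n}=h!\,en$, so $(2M)^h\le f(k)\,n$ for a computable function $f$. \qed

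\section{Discussion}\label{sec:discussion}

The tractability of $\mcsp(\Gamma)$ can be established without a width parameter, and this is what lets the proof pass to higher arities. We end with two comments.

\paragraph{Weights.}
The application to \textsc{Boolean MinCSP} in~\cite{JLVW} asks for a solution of minimum weight, where each value has a weight. Our algorithm handles this directly: return the lightest value of the list at a single vertex, add over components, and minimize over branches.

\paragraph{The dependence on $k$.}
Iterating Lemma~\ref{lem:partition} gives $N=2^{2^{O(k)}}$ for fixed $\Gamma$, so the algorithm is doubly exponential in $k$. We have made no attempt to optimize this. Can every language with the connector property be solved in time $2^{k^{O(1)}}$ times a polynomial in the input size?

\end{document}
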